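# Electrodynamics of helium with retardation: absence of extra analytic constants in the neighborhood of Wannier orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for helium with the Darwin interaction, every constant of motion analytic near a Wannier orbit is a function of the energy and the angular momentum. This holds for every such orbit with speed below $0.4c$, resonant or not. It decides, in the negative, De Luca's proposal that retardation creates an extra constant near a discrete set of orbits. The proof shows that infinitely many resonant coefficients of the normal form are nonzero, by evaluating them modulo large primes.

---

This letter determines all the analytic constants of motion of classical helium near its Wannier orbits, with the first retardation correction included. On such an orbit the electrons sit at the ends of a uniformly rotating diameter [1]. With the nucleus fixed, phase space has twelve dimensions, and symmetry supplies four constants: the energy $E$ and the angular momentum $\mathbf L$. De Luca [2,3] proposed that a further complex constant can exist near the orbits with $\beta=v/c\simeq0.00797/n$, and associated these orbits with sharp spectral lines. He later interpreted numerical results in the same way [4]. The proposal rests on a necessary resonance condition [5], which leaves existence open. We prove the following for the Darwin Lagrangian (1) below, the model in which the constant was sought.

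**Theorem.** *Let $F$ be a constant of motion that is real-analytic in some phase-space neighborhood, however small, of a Wannier orbit with $0<\beta<2/5$. Then near the orbit $F=\Phi(E,\mathbf L)$ with $\Phi$ analytic. The same holds if $F$ may also depend analytically and periodically on time.*

Linear resonance criteria cannot give this result. Near a nonresonant orbit there are three extra constants as formal series, the Birkhoff actions, and the question is whether any combination of them converges. Divergence is known for generic Hamiltonians [6] and for certain polynomial maps [7], but those theorems do not decide a given atom. For the planar three-body problem with Coulomb forces, Przybylska and Maciejewski [8] have excluded a complete commuting set of meromorphic constants. Their method needs constants that extend far into the complex domain. Here we exclude even one extra constant, with no assumption away from the orbit.

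We use Poincaré's argument [9] that resonances with nonzero coefficients obstruct analytic constants. The difficulty is that the resonances near a given orbit have arbitrarily high order. We prove their coefficients nonzero by reduction modulo a prime, a device familiar from polynomial dynamics [10].

The Darwin Lagrangian [11] is

$$
L_D=\sum_{i=1}^2\Big(\frac{m_ev_i^2}{2}+\frac{m_ev_i^4}{8c^2}+\frac{2e^2}{|\mathbf x_i|}\Big)-\frac{e^2}{r_{12}}\Big(1-\frac{\mathbf v_1\!\cdot\mathbf v_2+(\hat{\mathbf n}\cdot\mathbf v_1)(\hat{\mathbf n}\cdot\mathbf v_2)}{2c^2}\Big),\tag{1}
$$

where $\hat{\mathbf n}$ is the unit vector joining the electrons. For an orbit of radius $R$ and frequency $\omega$, we take $m_e$, $R$ and $1/\omega$ as units, so that $c^{-2}=\beta^2$. Put

$$
b=\beta^2,\qquad h=\frac{2+b}{14+b},\qquad g=bh .
$$

The balance of forces gives $e^2=4h$.

Write $\mathbf x_{1,2}=\mathbf u\pm\mathbf d$. Let $\mathbf d$ lie in the orbital plane, with length $r$, azimuth $\varphi$ and $\Omega=\dot\varphi$. Let $(X,Y,z)$ be the radial, tangential and vertical components of $\mathbf u$. Those of $\dot{\mathbf u}$ are then $U=\dot X-\Omega Y$, $V=\dot Y+\Omega X$ and $W=\dot z$. By symmetry, the *vertical* motions ($X=Y=0$) and the *planar* motions ($z=0$) form invariant subsystems. We write $y$ for $z$ in the first and for $(X,Y)$ in the second. On both, $L_D/2=\mathcal L=\mathcal L_0+\mathcal L_2+\dots$, with

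$$
\begin{aligned}
\mathcal L_0&=\tfrac12(\dot r^2+r^2\Omega^2)+\tfrac b8(\dot r^2+r^2\Omega^2)^2+\tfrac{7h}{r}-\tfrac{g}{2r}(2\dot r^2+r^2\Omega^2),\\
\mathcal L_2&=\tfrac12(U^2+V^2+W^2)\big[1+\tfrac b2(\dot r^2+r^2\Omega^2)+\tfrac gr\big]+\tfrac{g}{2r}U^2\\
&\quad+\tfrac b2(\dot rU+r\Omega V)^2+\tfrac{4h}{r^3}(2X^2-Y^2-z^2).
\end{aligned}\tag{2}
$$

The omitted terms are even in $y$ and of order at least four. All Taylor coefficients at the orbit lie in $\mathbb Z[\frac12,b,h]$. At fixed angular momentum the motion is governed by

$$
\mathcal R=\mathcal L-(1+\tfrac b2-g)\,\Omega ,
$$

in which $\rho=r-1$, $y$ and $w=\Omega-1$ are varied independently.

Next we linearize. The second derivatives needed are

$$
\begin{gathered}
M=\mathcal L_{\dot r\dot r}=1+\tfrac b2-2g,\qquad \kappa=\mathcal L_{rr}=1+\tfrac{3b}2+14h,\\
a=\mathcal L_{r\Omega}=2+2b-g,\qquad \delta=\mathcal L_{\Omega\Omega}=1+\tfrac{3b}2-g=\frac{28+40b+b^2}{2(14+b)},\\
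A_z=1+\tfrac b2+g,\qquad A_x=A_z+g,\qquad A_y=A_z+b .
\end{gathered}
$$

The mass matrix $A$ of $y$ is $A_z$ or $\mathrm{diag}(A_x,A_y)$. The radial mode obeys $M\ddot\rho=\kappa\rho+aw$ and $a\rho+\delta w=0$. Since $a^2-\delta\kappa=(1+b/2)^2$, the radial and vertical frequencies are

$$
\nu_0^2=\frac{(2+b)(14+b)^2}{(14-3b)(28+40b+b^2)},\qquad \nu_1^2=\frac{8h}{A_z}=\frac{16}{14+3b}.\tag{3}
$$

A planar mode proportional to $e^{st}$ has $(A_xs^2-A_y-16h)X=(A_x+A_y)sY$ and $P(s^2)=0$, where

$$
P(t)=A_xA_yt^2+[2A_xA_y+8h(A_x-2A_y)]\,t+(A_y+16h)(A_x-8h).\tag{4}
$$

For $0<b<4/25$, Eq. (3) gives $\nu_0<1<\nu_1$. Both $A_x-8h=h(5b/2-1)$ and $P(-1)=8h(5b^2+20b-4)/(14+b)$ are negative. Hence the roots of $P$ are $-\nu_2^2<-1$ and $\lambda^2>0$, the latter being the Wannier instability. We set

$$
s=(s_0,s_1,s_2,s_3)=(i\nu_0,\,-i\nu_1,\,-i\nu_2,\,\lambda).
$$

In the rotating frame, the exponents other than $\pm s_j$ are $\pm i$ (tilting the plane) and $0,0$ (changing the phase and the radius). The double zero is exact. Its splitting, reported in [2] and used there to obtain the speeds $0.00797/n$, therefore does not occur.

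We now remove the symmetries. Fix the direction of $\mathbf L$, say along $z$, and factor out the rotations about it. At fixed $|\mathbf L|$ this leaves a Hamiltonian system with four degrees of freedom, in which the Wannier orbit is an equilibrium. In ordinary units $|\mathbf L|=(14-b)e^2/(4\beta c)$, so $b$ is an analytic label for these reduced systems. The vertical and planar subsystems are invariant symplectic submanifolds sharing the radial mode. We choose complex canonical coordinates $(q,\eta)$, analytic in $b$, such that

$$
H=\sum_j s_j(b)I_j+\dots,\qquad I_j=q_j\eta_j ,
$$

with $H$ measured from its equilibrium value. If the given orbit has $b=b_0$, then $F$ is holomorphic for $b$ in a complex disc about $b_0$ and $(q,\eta)$ small.

Expand $F$ in the harmonics $e^{i(l\varphi+\varpi t)}$. Each harmonic is separately conserved. A monomial $q^\alpha\eta^{\alpha'}$ of lowest degree in one of them must satisfy, identically in $b$,

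$$
\omega(b)\,[(\alpha-\alpha')\cdot s(b)+il]+i\varpi=0,
$$

where $\omega(b)$ is in ordinary units. As $b\to0$ we have $\omega\to0$, so $\varpi=0$. In this limit

$$
\nu_0\to1,\qquad \nu_1^2\to\tfrac87,\qquad \nu_2^2\to\tfrac{4\sqrt2+3}{7},\qquad \lambda^2\to\tfrac{4\sqrt2-3}{7},
$$

and the limiting $s_j$ are independent over $\mathbb Q$. Since $\nu_0$ is not constant, it follows that $l=0$ and $\alpha=\alpha'$. Thus $F$ is a constant of the reduced systems, and its lowest term is a polynomial in the $I_j$. The same reasoning shows that any polynomial commuting with $s(b)\cdot I$ for all $b$ depends only on $I$.

The resonances $k\cdot s(b_k)=0$ that we use have a prime first entry $p$ and are of three types:

$$
k=(p,2n,0,0),\qquad (p,0,2n,0),\qquad (p,0,2n+1,1).\tag{5}
$$

Write $k=(p,k')$ and $s=(s_0,s')$. We always take $n\ge1$ and $|k'|\le p-2$, where $|\cdot|$ is the sum of the entries. A resonance is *simple* if every integer relation among the $s_j(b_k)$ is a multiple of $k$. In that case a canonical transformation, analytic for $b$ near $b_k$, gives

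$$
H=\mathcal H(b,I)+c_k(b)\,q^k+c_k'(b)\,\eta^k+O(|k|+1).\tag{6}
$$

**Lemma.** *For each type in (5), every complex disc about $b_0$ contains infinitely many simple resonances $b_k$ with $c_k(b_k)\ne0$.*

We first deduce the Theorem. Subtract from $F$ its equilibrium value, a function of $b$. Let $f(b,I)$, of degree $l\geq 1$ in $I$, be the lowest remaining term. In the coordinates of (6), the equation $\{H,F\}=0$ shows inductively that all terms of $F$ of degree below $2l+|k|-2$ depend only on $I$. At that degree, $\{s\cdot I,F\}$ must cancel $\{c_kq^k+c'_k\eta^k,f\}$. The monomials $I^\alpha q^k$ in the first bracket carry the factor $k\cdot s(b)$. Therefore

$$
c_k(b_k)\;k\cdot\nabla_If(b_k,I)=0 .
$$

By the Lemma and the identity theorem, the first two types give $s_0\partial_jf=s_j\partial_0f$ for $j=1,2$ and all $b$. The third type then gives the same equation for $j=3$. Hence $f=\Phi_l(b)(s\cdot I)^l$.

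Subtracting $\Phi_lH^l$ and repeating, we obtain $F=\sum_l\Phi_l(b)H^l$ as a formal series. The line $q_0=\eta_0$, with the other coordinates zero, has a holomorphic parameter whose square is $H$. Restricting $F$ to this line shows that the series converges, and that its sum is analytic in $b$ and in the direction of $\mathbf L$. This proves the Theorem, given the Lemma.

To prove the Lemma, we begin by expressing $c_k$ as an action. Consider series in variables $\xi_j=e^{s_jt}$ at a simple resonance, with time derivative $D=\sum s_j\xi_j\partial/\partial\xi_j$. Let $\mathfrak a$ be the ideal generated by $\xi_0^{(p+1)/2}$ and $\xi_j^{k_j+1}$, $j=1,2,3$. A *half-solution* is a series that starts at the equilibrium, has nonzero eigenvectors as its linear coefficients, and solves the equations of motion modulo $\mathfrak a$. No monomial of degree at least two outside $\mathfrak a$ has an eigenvalue as its exponent. So a half-solution exists and is unique modulo $\mathfrak a$, up to rescaling the $\xi_j$.

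Let $\mathcal A(f)$ be the coefficient of $\xi^k$ in $f$. It annihilates total derivatives, because $k\cdot s=0$. Hence $\mathcal A(\eta\cdot Dq-H)$ is a canonical invariant, and its first variation is $\mathcal A$ applied to the equations of motion times the variation. Since $\xi^k\notin\mathfrak a^2$, its value on a half-solution depends only on the class modulo $\mathfrak a$. This is a form of Wigner's $2n+1$ rule [12].

In (6), the series $q=\xi$, $\eta=0$ is a half-solution, and the value is $-c_k$. Eliminating $w$ and making the Legendre transformation, we conclude that

$$
c_k(b_k)\ne0\iff\mathcal A(\mathcal R)\ne0\ \text{ on a half-solution.}\tag{7}
$$

The half-solution lies in the vertical subsystem for the first type, and in the planar one for the other two. The right side of (7) is computed by rational operations on $b$ and $s$, so it makes sense in any field of characteristic zero.

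We shall evaluate it near the unphysical value $b_*=-20+2\sqrt{93}$, where $\delta=0$ and $s_0$ is infinite. One model-dependent quantity is needed there. Take a formal solution built from the modes $1$, or $2$ and $3$. Let $\mu$ be the quadratic part, along it, of the effective moment of inertia $\mathcal L_{ww}-\mathcal L_{w\dot y}\cdot A^{-1}\mathcal L_{w\dot y}$. This expression is unchanged if $U,V,W$ replace $\dot y$ as independent velocities. At second order and $\delta=0$, Eq. (2) gives

$$
\begin{aligned}
a\rho&=-J,\qquad aw=M\ddot\rho-\kappa\rho+b\,(UV)^{\displaystyle\cdot}-C,\\
J&=\tfrac b2(U^2+3V^2+W^2)+A_yVX-A_xUY,\\
C&=\tfrac{b-g}{2}(U^2+V^2+W^2)-\tfrac g2U^2+bV^2-12h(2X^2-Y^2-z^2),\\
\mu&=3bw+(2+6b-g)\rho+\tfrac b2(U^2+3V^2+W^2)-b^2\Big(\frac{U^2}{A_x}+\frac{9V^2}{A_y}+\frac{W^2}{A_z}\Big).
\end{aligned}\tag{8}
$$

We need the coefficients $\mu_{11},\mu_{22},\mu_{23}$ of $\xi_1^2,\xi_2^2,\xi_2\xi_3$ in $\mu$ to be nonzero.

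This can be checked by hand modulo 19, where $b^2+40b+28$ has the root $b=6$. There

$$
(h,g,a,M,\kappa,A_x,A_y,A_z)=(8,10,4,3,8,5,1,14),\qquad P(t)=5(t^2+10t+13).
$$

Neither the discriminant $10$ nor the constant term $13$ is a square modulo 19, so $P(s^2)$ is irreducible. Equations (8) become

$$
\begin{aligned}
J&=3U^2+9V^2+3W^2+VX-5UY,\\
\mu&=2J-\ddot J+8(UV)^{\displaystyle\cdot}-5U^2+9V^2+4W^2+9X^2+5Y^2+5z^2 .
\end{aligned}
$$

The vertical mode has $z=1$ and $W^2=s_1^2=9$, which gives $J=8$ and $\mu_{11}=16$. A planar mode with $s_j^2=t$ has

$$
X=s_j,\qquad Y=4t+7,\qquad U=-3t-7,\qquad V=s_j(4t+8).
$$

With $t=s_2^2$ and $\tau=s_2s_3$, we have $t^2=9t+6$, $s_2^2+s_3^2=9$ and $\tau^2=13$. The coefficients are:

| | $U^2$ | $V^2$ | $X^2$ | $Y^2$ | $J$ | $(UV)^{\displaystyle\cdot}$ | $\mu$ |
|---|---|---|---|---|---|---|---|
| $\xi_2^2$ | $9t+8$ | $13-t$ | $t$ | $10t+12$ | $11t+10$ | $-t-1$ | $t-1$ |
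| $\xi_2\xi_3$ | $7$ | $-\tau$ | $2\tau$ | $11$ | $1+5\tau$ | $13+\tau$ | $6-\tau$ |

Neither $t$ nor $\tau$ lies in $\mathbb F_{19}$. Thus $\mu_{11},\mu_{22},\mu_{23}\neq0$, for every labeling of the planar roots.

Next we choose the primes. Let $K$ be a Galois number field containing $b_*$ and the values $s_1^*,s_2^*,s_3^*$ at $b_*$. By (3), $1/s_0^2$ has a simple zero at $b_*$, and the other exponents are simple roots there. With a suitable labeling, the field $\mathbb Q(b,s)$ of algebraic functions therefore embeds in $K((\epsilon))$ by

$$
s_0=1/\epsilon,\qquad b=b_*+O(\epsilon^2),\qquad s_j=s_j^*+O(\epsilon^2)\quad(j=1,2,3).\tag{9}
$$

By the formal implicit function theorem, only finitely many primes divide the denominators of these series.

Irreducibility modulo 19 gives an automorphism $\sigma$ of $K$ that fixes $b_*$ and permutes the four planar roots cyclically. Thus $\sigma s_2^*=\pm s_3^*$, $\sigma s_3^*=\mp s_2^*$ and $\sigma^2s_1^*=s_1^*$. By Chebotarev's theorem, a positive density of primes $p$ lie below a prime $\mathfrak p$ of $K$ with Frobenius automorphism $\sigma$. We call these primes *good*, after discarding finitely many so that $\mathfrak p$ is unramified, (9) is integral, and the fixed nonzero numbers that occur in the proof are units.

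For a good prime,

$$
s_1^*,s_2^*,s_3^*\ \text{ are linearly independent over }\mathbb F_p\text{ modulo }\mathfrak p.\tag{10}
$$

Indeed, applying $\sigma^2$ to a relation removes $s_1^*$. Applying $\sigma$ then gives two equations with determinant $\pm(s_2^{*2}+s_3^{*2})\neq0$.

Fix a good prime and work in the completion $K_{\mathfrak p}$. Congruences are modulo $p$, and $O(\epsilon^j)$ means $\epsilon^j$ times an integral series. By (10) and Hensel's lemma, the resonance equation $p+\epsilon\,k'\cdot s'(\epsilon)=0$ has a solution $\epsilon$ equal to $p$ times a unit. This resonance is simple. In any relation the coefficient of $s_0$ must be divisible by $p$. It can thus be removed by subtracting a multiple of $k$, and (10) then excludes what remains.

We now construct the half-solution, truncating all series beyond $\xi^k$. Let $\xi'=(\xi_1,\xi_2,\xi_3)$, and let $D'$ be the part of $D$ acting on $\xi'$. We scale $\xi'$ so that the part $(\bar\rho,\bar y,\bar w)$ independent of $\xi_0$ has linear term $\epsilon$ times the eigenvectors used above. In its recursion, the divisors for $y$ are units by (10), and the determinant for $(\rho,w)$ is congruent to $-a^2$. Hence $\bar y=O(\epsilon)$ and $\bar\rho,\bar w=O(\epsilon^2)$, with leading terms given by (8).

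For the rest, we replace $\xi_0$ by

$$
Q=\xi_0\exp\big[\epsilon^{-1}D'^{-1}(\Lambda-1)\big],
$$

where $\Lambda(\xi')$ is an integral series with $\Lambda(0)=1$, to be chosen. Then

$$
\partial:=\epsilon D=\Lambda Q\,\partial_Q+\epsilon D',\qquad
\mathcal A(f)=[\xi'^{k'}]\Big(e^{-(k'\cdot s')D'^{-1}(\Lambda-1)}\,[Q^p]f\Big),\tag{11}
$$

where square brackets extract coefficients. By (10) and $|k'|<p$, the exponential in (11) is integral. So $\mathcal A$ takes integral series in $Q,\xi'$ to integers of $K_{\mathfrak p}$.

Substitute

$$
\rho=\bar\rho+\epsilon^4\hat\rho,\qquad y=\bar y+\epsilon^4\hat y,\qquad w=\bar w+\epsilon^2\hat w .
$$

The terms of $\mathcal R$ of degree zero in the hatted variables do not contain $Q$, and those of degree one form a total derivative. Neither contributes to $\mathcal A$.

In the other terms, $\hat w$, the velocities and the positions carry $\epsilon^2$, $\epsilon^3$ and $\epsilon^4$ respectively. The only monomials with a power below $\epsilon^6$ are $w^2$, $w\dot\rho$ and $w\dot y$. We have $\delta=a^2\epsilon^2/(\kappa\epsilon^2-M)$, while $\mathcal R$ is even in $y$ and $\mathcal L_0$ is even in $\dot r$. So at the barred solution

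$$
\mathcal R_{ww}=\epsilon^2m_0,\qquad \mathcal R_{w\dot y}=\epsilon\gamma,\qquad \mathcal R_{w\dot\rho}=O(\epsilon^2),
$$

with $m_0$ and $\gamma$ integral. The coefficients of $wy$ and $\dot\rho\dot y$ are $O(\epsilon)$. These terms therefore sum to $\epsilon^6(\mathcal R_0+\epsilon\mathcal R_1)$, where

$$
\mathcal R_0=\tfrac M2(\partial\hat\rho)^2+\tfrac12\partial\hat y\cdot A\,\partial\hat y+\hat w\,\gamma\cdot\partial\hat y+a\hat\rho\hat w+\tfrac{m_0}2\hat w^2+\tfrac b2\hat w^3 .\tag{12}
$$

The remainder $\mathcal R_1$ is integral. Modulo $p$ it is a polynomial with terms of degree two and three in the hatted variables and their derivatives. We put

$$
m=m_0-\gamma\cdot A^{-1}\gamma\equiv-a^2/M+\mu(\xi'),\qquad \Lambda_0=\big(-a^2/Mm\big)^{1/2},\qquad\Lambda_0(0)\equiv1 .
$$

Drop $\mathcal R_1$ for the moment, and replace $\partial$ by $\Lambda_0Q\partial_Q$, denoted by a prime. The equations of (12) are then solved by

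$$
M\hat\rho''=a\hat w,\qquad A\hat y'=-\gamma\hat w,\qquad a\hat\rho+m\hat w+\tfrac{3b}2\hat w^2=0 .
$$

Define $\zeta(Q)=1+2Q+\dots$ by

$$
Q=\frac{\zeta-1}{\zeta+1}\,e^{3(\zeta-1)},\qquad\text{so that}\qquad \frac{dQ}{Q}=\frac{3\zeta^2-1}{\zeta^2-1}\,d\zeta .
$$

This series is integral through $Q^p$. Direct substitution verifies the solution

$$
\begin{gathered}
\hat w=\frac{m}{2b}(\zeta^2-1),\qquad \hat\rho=-\frac{m^2}{8ab}(\zeta^2-1)(3\zeta^2+1),\\
M\hat\rho'=\frac{a\zeta\hat w}{\Lambda_0},\qquad \hat y=-\frac Ma\hat\rho'A^{-1}\gamma .
\end{gathered}\tag{13}
$$

An exact half-solution is congruent to (13). At order $Q$, keep $\hat w$ as in (13) and solve for $\hat\rho$, $\hat y$ and $\Lambda$. Modulo $p$, elimination leaves $\Lambda^2=\Lambda_0^2$, which has a simple root. Since $D'$ enters only with a factor $\epsilon$, successive approximation lifts this root to an exact $\Lambda\equiv\Lambda_0$. The radial mode at $\xi'=0$ forces $\Lambda(0)=1$. At order $Q^j$ with $2\le j\le(p-1)/2$, elimination leaves the divisor $m(1-j^{-2})$, which is a unit. The higher coefficients are free, and we take them from (13).

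The half-solution thus differs from (13) by $O(\epsilon)$, and (13) satisfies the full equations up to $O(\epsilon)$ through order $Q^p$. By the variational property, we may compute $\mathcal A(\mathcal R_0+\epsilon\mathcal R_1)$ on (13) with error $O(\epsilon^2)$.

To do so we need one congruence. If $f(\zeta)$ is an integral polynomial of degree at most $p-2$ with $f(1)=0$, then

$$
[Q^p]f\equiv-f(-1).\tag{14}
$$

Indeed, $[Q^p]f$ is the residue at $\zeta=1$ of $fQ^{-p}(3\zeta^2-1)/(\zeta^2-1)$. Modulo $p$ and $(\zeta-1)^p$, we have $(\zeta-1)^pQ^{-p}\equiv2^p$. The remaining factor is a polynomial of degree at most $p-2$, minus $f(-1)/(\zeta+1)$. Its coefficient of $(\zeta-1)^{p-1}$ is $-2^{-p}f(-1)$, which proves (14).

Modulo $p$, all the hatted variables in (13) and their first derivatives are polynomials in $\zeta$ of degree at most four, vanishing at $\zeta=\pm1$. Hence $\mathcal A(\mathcal R_1)\equiv0$.

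With primes in place of $\partial$, the value of $\mathcal R_0$ on (13) is $M\hat\rho'^2$, and the momentum of $\hat y$ vanishes. Restoring $\partial$ therefore gives

$$
\mathcal R_0=M\hat\rho'\,\partial\hat\rho+O(\epsilon^2)=-\frac{B}{4b^2}\,\partial\Psi(\zeta)+\epsilon f_1+O(\epsilon^2),
$$

where

$$
B=\frac{m^3}{\Lambda_0},\qquad \Psi(\zeta)=\int_1^\zeta x^2(x^2-1)(3x^2-1)\,dx .
$$

Here $f_1$ is a polynomial of degree seven vanishing at $\zeta=\pm1$, so it too drops out. Now $\mathcal A(B\,\partial\Psi)=-\epsilon\,\mathcal A(\Psi D'B)$ and $\Psi(-1)=8/105$. Equations (11) and (14) yield

$$
\epsilon^{-7}\mathcal A(\mathcal R)\equiv-\frac{2}{105\,b^2}\,[\xi'^{k'}]\Big(e^{-(k'\cdot s')D'^{-1}(\Lambda_0-1)}\,D'B\Big).\tag{15}
$$

It remains to evaluate (15), which we do modulo $p$. Let $j=1$ for the first type and $j=2$ for the others. Put

$$
S^2=\frac{m}{m(0)}=1+x+v,\qquad x=-\frac{M\mu_{jj}}{a^2}\,\xi_j^2,\qquad v=-\frac{M\mu_{23}}{a^2}\,\xi_2\xi_3,
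$$

with $S(0)=1$, and with $v$ absent for the first two types. Then $\Lambda_0=1/S$ and $B=m(0)^3S^7$. Also $D'=2s_j\mathsf D$, where

$$
\mathsf D=x\partial_x+\theta v\partial_v,\qquad \theta=\frac{s_2+s_3}{2s_2}\notin\mathbb F_p .
$$

Set $N=n+k_3\theta$ and $\Theta=\mathsf D^{-1}(S^{-1}-1)$. Because $\mu_{jj}$ and $\mu_{23}$ are units, (15) is a unit times $[x^nv^{k_3}]\,e^{-N\Theta}\mathsf DS^7$.

Introduce $\tilde x=xe^{\Theta}$ and $\tilde v=ve^{\theta\Theta}$. A monomial $G=\tilde x^i\tilde v^l$ satisfies $S\mathsf DG=(i+l\theta)G$, and hence

$$
(i+l\theta-N)\,e^{-N\Theta}\mathsf DG=(i+l\theta)(\mathsf D-N)(e^{-N\Theta}G).
$$

The right side has no term $x^nv^{k_3}$, so only $(i,l)=(n,k_3)$ contributes. As $N$ is a unit, (15) is a unit times $[\tilde x^n\tilde v^{k_3}]S^7$.

To find $S$ in the new variables, use

$$
2(S\mathsf D)S=S^2-1+(\theta-1)v,\qquad (S\mathsf D)v=\theta Sv .
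$$

With $\chi=\tilde x/4$, the solution to first order in $\tilde v$ is $v=\tilde v(1-\chi)^{-2\theta}$ and

$$
S=\frac{1+\chi}{1-\chi}+\frac{\tilde v\,T(\chi)}{(1-\chi)^2},\qquad (\chi\partial_\chi+\theta-1)T=\frac{\theta-1}{2}(1-\chi)^{2-2\theta}.
$$

For the first two types the required coefficient is

$$
[\chi^n]\Big(\frac{1+\chi}{1-\chi}\Big)^7=\sum_{i=1}^7 2^i\binom7i\binom{n-1}{i-1}.
$$

This polynomial of degree six in $n$ has at most six zeros modulo $p$.

For the third type it is the coefficient $G_n$ of $\chi^n$ in $7(1+\chi)^6(1-\chi)^{-8}T$. The coefficients of $T$ are nonzero, with $T_0=1/2$ and

$$
\frac{T_{n-1}}{T_n}=\frac{n(n+\theta-1)}{(n+\theta-2)(n+2\theta-3)} .
$$

If $G_{n-8},\dots,G_n$ all vanish, multiplication by $(1-\chi)^8$ gives $\sum_{i=0}^6\binom6iT_{n-i}/T_n=0$. Clearing denominators leaves a polynomial of degree twelve in $n$ with leading coefficient $64$. So there are at most twelve such runs of nine zeros.

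For every type and every good prime, then, $\mathcal A(\mathcal R)\ne0$ at the $p$-adic resonance for at least one ninth of the $n$ in any admissible interval, apart from a bounded number.

Last, we carry this back to the neighborhood of $b_0$. The resonance condition reads

$$
\frac{k_j}{p}=\frac{\nu_0-ik_3\lambda/p}{\nu_j}.
$$

The ratio $\nu_0/\nu_j$ is nonconstant by (9), and it lies in $(0,1)$ for real $b$ near $b_0$. Apply the implicit function theorem at a nearby real point where its derivative is nonzero. This gives a closed interval $\mathcal I\subset(0,1)$ of positive length such that, for large $p$ and $k_j/p\in\mathcal I$, there is a root $b_k$ in the prescribed disc. The number of such pairs $(p,k_j)$ with $p\le N_0$ good and (15) nonzero is at least a positive constant times $N_0^2/\log N_0$.

We use the quantitative form of Hilbert's irreducibility theorem [13]. It states that an irreducible polynomial $\Pi(t_0,t_1,Z)$ over $\mathbb Q$, of positive degree in $Z$, becomes reducible for only $O(N_0^{3/2}\log N_0)$ integer pairs with $|t_0|,|t_1|\le N_0$.

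Let $\mathsf R=\mathbb Q[b,s_0^{\pm1},s_1,s_2,s_3]$, a ring of algebraic functions. Let $t_1$ be an indeterminate and put $t_0=-(t_1s_j+k_3s_3)/s_0$. By (9), $t_0$ is transcendental over $\mathbb Q(t_1)$, so the fraction field of $\mathsf R[t_1]$ is a finite extension of $\mathbb Q(t_0,t_1)$. Choose a primitive element with minimal polynomial $\Pi$. For some nonzero polynomial $\Delta(t_0,t_1)$,

$$
\mathsf R[t_1,\Delta^{-1}]=\mathbb Q[t_0,t_1,\Delta^{-1}][Z]/(\Pi).
$$

Specialize $(t_0,t_1)=(p,k_j)$. For all but $O(N_0^{3/2}\log N_0)$ pairs, $\mathsf R/(k\cdot s)$ is a field, so this holds for infinitely many of the pairs counted above.

For those pairs, the complex root $b_k$ and the $p$-adic root are two embeddings of the same field. The simplicity of the resonance and the nonvanishing of $\mathcal A(\mathcal R)$ pass from one embedding to the other, and (7) gives $c_k(b_k)\neq0$. Distinct simple resonances $k$ have distinct $b_k$. This proves the Lemma, and with it the Theorem.

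Historically, the instability of electron rings was found by Nicholson [14], and the constant proposed in [2] was meant to overcome it on selected orbits. The Theorem shows that analytic constants select no orbit. The formal Birkhoff actions, including that of the unstable mode, combine into a convergent constant only through $E$ and $\mathbf L$. The time-periodic case covers constants written in the rotating frame, provided they are single-valued around the orbit.

The result concerns exact constants, analytic in all twelve variables. It does not exclude approximate constants obtained by truncating a normal form. As in the resonance calculation of [2], the dissipative terms of order $\beta^3$ are omitted, and we make no claim about the damped system.

---

[1] M. Poirier, Phys. Rev. A **40**, 3498 (1989); K. Richter and D. Wintgen, J. Phys. B **23**, L197 (1990).

[2] J. De Luca, arXiv:chao-dyn/9710015; Phys. Rev. Lett. **80**, 680 (1998).

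[3] J. De Luca, arXiv:chao-dyn/9710021.

[4] J. De Luca, arXiv:nlin/0003031.

[5] S. D. Furta, Z. Angew. Math. Phys. **47**, 112 (1996).

[6] C. L. Siegel, Ann. Math. **42**, 806 (1941); Math. Ann. **128**, 144 (1954). See also R. Pérez-Marco, arXiv:math/0009028, and R. Krikorian, arXiv:1906.01096.

[7] J. Moser, Bol. Soc. Mat. Mexicana **5**, 176 (1960).

[8] M. Przybylska and A. J. Maciejewski, arXiv:2504.17302.

[9] H. Poincaré, *Les méthodes nouvelles de la mécanique céleste*, Vol. I (Gauthier-Villars, 1892), Ch. V.

[10] A. Epstein, Bull. London Math. Soc. **44**, 39 (2012), extending an argument of A. Gleason.

[11] C. G. Darwin, Phil. Mag. **39**, 537 (1920).

[12] E. Wigner, Math. Naturwiss. Anz. Ungar. Akad. Wiss. **53**, 477 (1935).

[13] S. D. Cohen, Proc. London Math. Soc. **43**, 227 (1981); J.-P. Serre, *Topics in Galois Theory* (Jones and Bartlett, 1992), Ch. 3.

[14] J. W. Nicholson, Mon. Not. R. Astron. Soc. **72**, 49 (1911).
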